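\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\mathcal C_N}
\newcommand{\One}{\mathbf 1}
\newcommand{\Id}{\mathrm I_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Ground state chaos for $p$-spin models\\ without the Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eldan's theorem that the ground state of any mixed $p$-spin model without external field is chaotic under small Gaussian perturbations of the disorder. A second moment computation takes the place of the Parisi formula. The proof yields an explicit rate, and shows that the ground state energy has variance $O(N/\log N)$.
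\end{abstract}

\section{Introduction}

Let $(c_p)_{p\ge2}$ be non-negative numbers with $\sum_p c_p^2=1$, and put $\xi(s)=\sum_p c_p^2s^p$. The mixed $p$-spin Hamiltonian on the cube $\DC=\{-1,1\}^N$ is
$$
H(\sigma)=H(\sigma;g)=\sum_{p\ge2}\frac{c_p}{N^{(p-1)/2}}\,\langle g_p,\sigma^{\otimes p}\rangle ,
$$
where the disorder $g=(g_p)_{p\ge2}$ consists of independent standard Gaussian vectors $g_p\in(\RR^N)^{\otimes p}$. In terms of the overlap $R(\sigma,\tau)=\langle\sigma,\tau\rangle/N$, its covariance is
$$
\EE\,H(\sigma)H(\tau)=N\xi\bigl(R(\sigma,\tau)\bigr).
$$
The choice $\xi(s)=s^2$ gives the Sherrington--Kirkpatrick (SK) model.

Write $f(g)=\max_\sigma H(\sigma;g)$ for the ground state energy and $\sigma^*(g)$ for a maximizer. Since $H(\sigma)-H(\tau)$ has variance $2N(1-\xi(R(\sigma,\tau)))$, the maximizer is almost surely unique, except that for even $\xi$ it is unique only up to sign. The choice of sign will play no role.

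To perturb the disorder, take an independent copy $g'$ of $g$ and set
$$
g^t=e^{-t}g+\sqrt{1-e^{-2t}}\,g',\qquad R_t=R\bigl(\sigma^*(g),\sigma^*(g^t)\bigr).
$$
Following Chatterjee \cite{Cha08}, the ground state is called \emph{chaotic} if, for some sequence $\eps_N\to0$,
\begin{equation}\label{eq:chaos}
\lim_{N\to\infty}\EE\,\xi(R_{\eps_N})=0 .
\end{equation}

Eldan \cite{Eld20} proved \eqref{eq:chaos} for every $\xi$, using the Parisi formula. We give a proof that needs no input from spin glass theory. Throughout, $k$ is the least index with $c_k>0$, so that
\begin{equation}\label{eq:xi}
|\xi(s)|\le|s|^k\le s^2\qquad\text{for } s\in[-1,1].
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha=\log(2^{k+2}/c_k)$. For all $N\ge2$ and $t\ge0$,
$$
|\EE\,\xi(R_t)|\;\le\;\EE R_t^2\;\le\;\left(\frac{256}{c_k^2N}\right)^{\frac1k\min(t/\alpha,\,1)} .
$$
In particular, \eqref{eq:chaos} holds whenever $\eps_N\log N\to\infty$, for instance with $\eps_N=(\log N)^{-1/2}$.
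\end{theorem}

\begin{remark}
The theorem also gives $\EE|R_{\eps_N}|\to0$, a strengthening asked about in \cite[Remark 1]{Eld20}. For this the only extra observation is that the reduction in Section \ref{sec:reduction} applies to $R_t^2$ as well as to $\xi(R_t)$.
\end{remark}

Chaos controls the fluctuations of the energy through the identity
$$
\Var f(g)=N\int_0^\infty e^{-t}\,\EE\,\xi(R_t)\,dt
$$
from \cite{Cha08}. When $L=\frac1k\log(c_k^2N/256)$ is positive, Theorem \ref{thm:main} bounds the integral by $\alpha/L+e^{-L}$. This gives superconcentration with a rate.

\begin{corollary}
For every $\xi$, we have $\Var f(g)=O(N/\log N)$.
\end{corollary}

\subsection{History and related work}

Disorder chaos was predicted in the physics literature; see Bray and Moore \cite{BM87}. Chatterjee showed that it is equivalent to superconcentration \cite{Cha08}, and proved it for the SK model at every positive temperature \cite{Cha09}. For ground states, Chen, Handschy and Lerman \cite{CHL18} treated all even mixtures, also with an external field, and Eldan \cite{Eld20} treated all mixtures without a field. Both proofs rest on the Parisi formula \cite{Tal06,Pan14} in its zero temperature form \cite{AC17}, and neither gives a rate.

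Two recent papers obtain finer information from Parisi-type formulas. Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite{CGKLM26} identify the upper large deviations of the ground state energy, and show that the rate function is not quadratic near its minimum when there is no field. For the SK model, Aronow and Lopatto \cite{AL26} prove $cN^{4/15}\le\Var f\le CN^{7/15}$, which is much stronger than our corollary in that case.

The work closest to ours is \cite{Eld20}, and we keep three of its ideas: the reduction to constant noise (which goes back to Chatterjee), the use of Harg\'e's convex domination inequality \cite{Har04} after conditioning on the ground state, and the estimate of the conditional mean by averaging over a slice. The rest of that proof consists of the Parisi formula and its regularity in the external field, a tail bound for the conditioned disorder, and a union bound over dyadic ranges of the overlap. We replace all of this by Lemma \ref{lem:spike} and the single chain of inequalities \eqref{eq:chain}.

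The computation behind Lemma \ref{lem:spike} is the standard proof that a weak spike in a Gaussian tensor cannot be reliably detected \cite{MRZ15,PWB20}. Gauge symmetry is a classical tool for spin glasses \cite{Nis81}, as is adding a function of the overlap to the energy \cite{GT02}. Our contribution is to show that these elementary devices suffice for ground state chaos.

\subsection{Proof sketch}

It is enough to treat the constant noise level $t=\alpha$. In the perturbed system, give each configuration $\sigma$ a bonus $\lambda N|R(\sigma,\sigma^*(g))|^k$, where $\lambda$ is a small constant. This raises the expected maximum by at least $\lambda N\,\EE|R_\alpha|^k$. We show that it raises it by at most $4\sqrt N$.

By symmetry we may condition on $\One=(1,\dots,1)$ being a ground state of $H$. This is a convex constraint on $H$, so Harg\'e's inequality lets us drop the conditioning at the price of adding the conditional mean of $H$. That mean enters the perturbed system with the small factor $e^{-\alpha}$, after which it is at most another copy of the bonus, up to an error $\sqrt N$.

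We are left with an unconditioned Hamiltonian plus a weak spike in the direction $\One$. By symmetry again, the direction of the spike may be taken uniformly random. The spiked disorder then has a density of bounded $L^2$ norm with respect to the original one, so the maximum moves by no more than a constant times its standard deviation.

\section{Preliminaries}

Write $H^t=H(\cdot\,;g^t)$, $H'=H(\cdot\,;g')$ and $r(\sigma)=R(\sigma,\One)$. We view these processes as Gaussian vectors in the finite-dimensional space $\RR^{\DC}$. Each $H(\sigma)$ has variance $N$, so the Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\Var f(g)\le N .
\end{equation}

The covariance of $(H,H^t)$ depends only on overlaps. Its law is therefore unchanged if we relabel the configurations by a permutation of the coordinates, or by $\sigma\mapsto\eta\sigma$ (the coordinatewise product) for a fixed $\eta\in\DC$. We call the second property \emph{gauge symmetry}.

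\subsection{From constant noise to small noise}\label{sec:reduction}

The functions $u_{ij}=\sigma_i^*\sigma_j^*$ are well defined almost surely, and
$$
\EE R_t^2=N^{-2}\sum_{i,j}\EE\,u_{ij}(g)\,u_{ij}(g^t).
$$
Expanding each $u_{ij}$ in Hermite polynomials gives $\EE R_t^2=\sum_{\ell\ge0}w_\ell e^{-\ell t}$, where $w_\ell\ge0$ and $\sum_\ell w_\ell=\EE R_0^2=1$. This sum is non-increasing in $t$. For $t\le\alpha$ we can apply Jensen's inequality to the concave function $x\mapsto x^{t/\alpha}$. Together these give
\begin{equation}\label{eq:reduction}
\EE R_t^2\le\bigl(\EE R_\alpha^2\bigr)^{\min(t/\alpha,\,1)}\qquad\text{for all } t\ge0 .
\end{equation}

\subsection{The maximum under a weak spike}

The next lemma is our substitute for the Parisi formula.

\begin{lemma}\label{lem:spike}
We have
$$
\EE\max_{\sigma\in\DC}\Bigl\{H(\sigma)+\frac{c_k}{2}N|r(\sigma)|^k\Bigr\}\le\EE f(g)+3\sqrt N .
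$$
\end{lemma}

\begin{proof}
For $\eta\in\DC$ let $v_\eta=\frac12N^{-(k-1)/2}\eta^{\otimes k}$, and write $g\pm v_\eta$ for the disorder with $g_k$ replaced by $g_k\pm v_\eta$. Then
$$
H(\sigma;g\pm v_\eta)=H(\sigma)\pm\frac{c_k}{2}NR(\sigma,\eta)^k,\qquad
\langle v_\eta,v_{\eta'}\rangle=\frac N4R(\eta,\eta')^k .
$$
Let $\eta,\eta'$ be uniform in $\DC$, independent of each other and of $g$. The law of $g\pm v_\eta$ has density
$$
D_\pm(g)=\EE_\eta\exp\bigl(\pm\langle v_\eta,g_k\rangle-\|v_\eta\|^2/2\bigr)
$$
with respect to that of $g$. With $z$ a standard Gaussian variable,
$$
\EE D_\pm^2=\EE e^{\langle v_\eta,v_{\eta'}\rangle}\le\EE e^{NR(\eta,\eta')^2/4}
=\EE\cosh^N\!\Bigl(\frac{z}{\sqrt{2N}}\Bigr)\le\EE e^{z^2/4}=\sqrt2 .
$$
By gauge symmetry, $f(g\pm v_\One)$ has the same law as $f(g\pm v_\eta)$. So by Cauchy--Schwarz and \eqref{eq:poincare},
$$
\EE\bigl|f(g\pm v_\One)-\EE f(g)\bigr|=\EE\Bigl[D_\pm(g)\,\bigl|f(g)-\EE f(g)\bigr|\Bigr]\le2^{1/4}\sqrt N .
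$$
The maximum in the statement is the larger of $f(g+v_\One)$ and $f(g-v_\One)$. Its mean thus exceeds $\EE f(g)$ by at most $2^{5/4}\sqrt N\le3\sqrt N$.
\end{proof}

\subsection{Convex domination}

We use the following special case of Harg\'e's inequality \cite[Theorem 1.1]{Har04}.

\begin{lemma}[Harg\'e]\label{lem:harge}
Let $X$ be a centered Gaussian vector in $\RR^n$, let $K\subset\RR^n$ be a closed convex set with $\PP(X\in K)>0$, and put $m=\EE[X\mid X\in K]$. For every convex Lipschitz function $F:\RR^n\to\RR$,
$$
\EE[F(X)\mid X\in K]\le\EE F(X+m).
$$
\end{lemma}

\begin{remark}
This classical fact has a short martingale proof (compare \cite{EL14,Eld20}), which we recall for completeness. After pulling back by a linear map, we may assume that $X$ is standard. Let $Y$ have the law of $X$ given $X\in K$, and observe the process $sY+B_s$, where $B$ is an independent Brownian motion. Given the observations up to time $s$, the vector $Y$ has density proportional to $1_K(x)\exp(\langle sY+B_s,x\rangle-(1+s)|x|^2/2)$. Its conditional mean $a_s$ and covariance $A_s$ satisfy the filtering equation $da_s=A_s\,dW_s$, with $W$ a Brownian motion. The Brascamp--Lieb inequality \cite{BL76} gives $0\preceq A_s\preceq(1+s)^{-1}\Id$. The function $u(s,x)=\EE F(x+X/\sqrt{1+s})$ is convex in $x$, and by It\^o's formula $u(s,a_s)$ has drift
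$$
\tfrac12\operatorname{Tr}\bigl[(A_s^2-(1+s)^{-2}\Id)\,\nabla^2u(s,a_s)\bigr]\le0 .
$$
Hence $\EE u(s,a_s)\le u(0,a_0)=\EE F(X+m)$. The left side tends to $\EE F(Y)$ as $s\to\infty$, because $\EE|Y-a_s|^2\le n/(1+s)$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

For $\eta\in\DC$ consider the closed convex cone
$$
S_\eta=\{x\in\RR^{\DC}:\ x(\eta)\ge x(\sigma)\text{ for all }\sigma\in\DC\},
$$
and write $S=S_\One$. Almost surely $H$ lies in exactly $\kappa$ of these cones, where $\kappa=2$ if $\xi$ is even and $\kappa=1$ otherwise.

Let $\Psi$ be an integrable function of $(H,H^\alpha)$ that is unchanged by the relabelings $\sigma\mapsto\eta\sigma$. By gauge symmetry, $\EE[\Psi 1_{\{H\in S_\eta\}}]$ does not depend on $\eta$. Summing over $\eta$ shows that it equals $\kappa2^{-N}\EE\Psi$. Applying this also to the constant function $1$, we get
\begin{equation}\label{eq:gauge}
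\PP(H\in S)\ge2^{-N},\qquad \EE[\Psi\mid H\in S]=\EE\Psi .
\end{equation}

We first bound the conditional mean $m(\sigma)=\EE[H(\sigma)\mid H\in S]$. The argument is a non-asymptotic version of one in \cite{Eld20}.

\begin{lemma}\label{lem:mean}
For all $\sigma\in\DC$, we have $m(\sigma)\le2^kN|r(\sigma)|^k+4\sqrt N$.
\end{lemma}

\begin{proof}
Put $r=r(\sigma)$, and let $Z$ be the average of $H$ over the slice $\{\tau\in\DC:r(\tau)=r\}$. By permutation symmetry $m$ is constant on the slice, so $m(\sigma)=\EE[Z\mid H\in S]$. The variable $Z$ is a centered Gaussian. For every $\theta>0$, Jensen's inequality and \eqref{eq:gauge} give
$$
e^{\theta m(\sigma)}\le2^N\,\EE e^{\theta Z}=2^Ne^{\theta^2\Var Z/2}.
$$
Optimizing over $\theta$ yields $m(\sigma)\le\sqrt{2N\Var Z}$.

Now $\Var Z=N\,\EE\,\xi(Q)$, where $Q$ is the overlap of two independent uniform points of the slice. Such a point $\tau$ has $\EE\tau_i=r$ and $\EE\tau_i\tau_j=(Nr^2-1)/(N-1)$ for $i\ne j$. Hence
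$$
\EE Q=r^2,\qquad
\Var Q=\frac1N+\frac{(Nr^2-1)^2}{N(N-1)}-r^4=\frac{(1-r^2)^2}{N-1}\le\frac2N .
$$
Either $|Q|\le2r^2$ or $|Q|\le2|Q-r^2|$, so \eqref{eq:xi} gives $\xi(Q)\le2^kr^{2k}+4(Q-r^2)^2$. Therefore $\Var Z\le2^kNr^{2k}+8$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=c_k/4$ and $\rho=e^{-\alpha}=2^{-k}\lambda$. By Lemma \ref{lem:mean},
\begin{equation}\label{eq:shift}
\rho\,m(\sigma)\le\lambda N|r(\sigma)|^k+\sqrt N\qquad\text{for all }\sigma\in\DC .
\end{equation}
Define a convex Lipschitz function on $\RR^{\DC}$ by
$$
F(x)=\EE\max_{\sigma\in\DC}\Bigl\{\rho\,x(\sigma)+\sqrt{1-\rho^2}\,H'(\sigma)+\lambda N|r(\sigma)|^k\Bigr\},
$$
and recall that $H^\alpha=\rho H+\sqrt{1-\rho^2}\,H'$. Then
\begin{equation}\label{eq:chain}
\begin{aligned}
\EE f(g)+\lambda N\,\EE|R_\alpha|^k
&=\EE\bigl[f(g^\alpha)+\lambda N|R_\alpha|^k\bigm|H\in S\bigr]\\
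&\le\EE[F(H)\mid H\in S]\\
&\le\EE F(H+m)\\
&\le\EE\max_{\sigma\in\DC}\bigl\{H^\alpha(\sigma)+2\lambda N|r(\sigma)|^k\bigr\}+\sqrt N\\
&\le\EE f(g)+4\sqrt N .
\end{aligned}
\end{equation}
The first line is \eqref{eq:gauge}. For the second, note that $|R_\alpha|=|r(\sigma^*(g^\alpha))|$ almost surely on $\{H\in S\}$, and bound the maximum in $F$ from below by its value at $\sigma^*(g^\alpha)$. The third line is Lemma \ref{lem:harge}, and the fourth is \eqref{eq:shift}. The last is Lemma \ref{lem:spike}, since $H^\alpha$ has the law of $H$ and $2\lambda=c_k/2$.

It follows that $\EE|R_\alpha|^k\le16/(c_k\sqrt N)$. As $k\ge2$,
$$
\EE R_\alpha^2\le\bigl(\EE|R_\alpha|^k\bigr)^{2/k}\le\left(\frac{256}{c_k^2N}\right)^{1/k}.
$$
Combining this with \eqref{eq:reduction} and \eqref{eq:xi} proves the theorem.
\end{proof}

\begin{thebibliography}{CGKLM26}

\bibitem[AC17]{AC17}
A.~Auffinger and W.-K. Chen.
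Parisi formula for the ground state energy in the mixed $p$-spin model.
\emph{Ann. Probab.} 45, 2017.

\bibitem[AL26]{AL26}
P.~M. Aronow and P.~Lopatto.
Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model.
arXiv:2609.09103, 2026.

\bibitem[BL76]{BL76}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.} 22, 1976.

\bibitem[BM87]{BM87}
A.~J. Bray and M.~A. Moore.
Chaotic nature of the spin-glass phase.
\emph{Phys. Rev. Lett.} 58, 1987.

\bibitem[CGKLM26]{CGKLM26}
H.-B. Chen, A.~Guionnet, J.~Ko, B.~Lacroix-A-Chez-Toine and J.-C. Mourrat.
One-sided large deviations for the ground-state energy of spin glasses.
arXiv:2603.06368, 2026.

\bibitem[Cha08]{Cha08}
S.~Chatterjee.
Chaos, concentration, and multiple valleys.
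arXiv:0810.4221, 2008.

\bibitem[Cha09]{Cha09}
S.~Chatterjee.
Disorder chaos and multiple valleys in spin glasses.
arXiv:0907.3381, 2009.

\bibitem[CHL18]{CHL18}
W.-K. Chen, M.~Handschy and G.~Lerman.
On the energy landscape of the mixed even $p$-spin model.
\emph{Probab. Theory Related Fields} 171, 2018.

\bibitem[EL14]{EL14}
R.~Eldan and J.~Lehec.
Bounding the norm of a log-concave vector via thin-shell estimates.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 2014.

\bibitem[Eld20]{Eld20}
R.~Eldan.
A simple approach to chaos for $p$-spin models.
arXiv:2004.14885, 2020.

\bibitem[GT02]{GT02}
F.~Guerra and F.~L. Toninelli.
Quadratic replica coupling in the Sherrington--Kirkpatrick mean field spin glass model.
\emph{J. Math. Phys.} 43, 2002.

\bibitem[Har04]{Har04}
G.~Harg\'e.
A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces.
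\emph{Probab. Theory Related Fields} 130, 2004.

\bibitem[MRZ15]{MRZ15}
A.~Montanari, D.~Reichman and O.~Zeitouni.
On the limitation of spectral methods: from the Gaussian hidden clique problem to rank one perturbations of Gaussian tensors.
In \emph{Advances in Neural Information Processing Systems} 28, 2015.

\bibitem[Nis81]{Nis81}
H.~Nishimori.
Internal energy, specific heat and correlation function of the bond-random Ising model.
\emph{Prog. Theor. Phys.} 66, 1981.

\bibitem[Pan14]{Pan14}
D.~Panchenko.
The Parisi formula for mixed $p$-spin models.
\emph{Ann. Probab.} 42, 2014.

\bibitem[PWB20]{PWB20}
A.~Perry, A.~S. Wein and A.~S. Bandeira.
Statistical limits of spiked tensor models.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.

\bibitem[Tal06]{Tal06}
M.~Talagrand.
The Parisi formula.
\emph{Ann. of Math.} 163, 2006.

\end{thebibliography}

\end{document}
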